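# Exact Vogel-Fulcher law for the loop dynamics of classical dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the critical dynamics of a honeycomb dimer model with tilt-dependent energy directly from its microscopic loop updates. No master equation or trap approximation is assumed. With fast local moves, the integrated relaxation time of the tilt diverges as $\tau_0\exp[\pi^2/(48(\mu_*-\mu))]$ at the critical coupling $\mu_*$, and we determine $\tau_0$. The trap approximation gives only half of this exponent. We also obtain the exact mean transition rates between tilt sectors, the scaling form of the tilt autocorrelation function, and its long-time tail.

---

Relaxation times of fragile glass formers are commonly fitted by the Vogel-Fulcher law, an essential singularity at a finite value of the control parameter. Packing constraints are a natural candidate for its origin [1]. Kinetically constrained lattice gases can indeed slow down faster than any power law [2]. It is much harder to obtain the law itself, with its constants, from microscopic rules.

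Das, Kondev and Chakraborty [3] proposed that close-packed dimers obey this law. Their $I$ model has a critical point at the end of a metastable line [4]. Its order parameter, the tilt, changes only when a loop winding around the system is updated. They modeled the tilt as a scalar Markov variable, with rates suggested by simulations of the three-coloring model [5], and used a trap approximation [6] to obtain a log-normal autocorrelation function. Majumdar *et al.* [7] solved a continuum version of the scalar master equation. They found two time scales, $e^{c/\sqrt\epsilon}$ and $e^{c'/\epsilon}$, where $\epsilon=\mu_*-\mu$. The discrete master equation was studied further in Ref. [8]. In these treatments the reduction to a scalar Markov process is an assumption. This leaves open the question: *Does the dimer dynamics itself obey a Vogel-Fulcher law, and with what constants?*

We answer it for the reflection, or pocket, updates of Krauth and Moessner [9], the implementation cited in Ref. [3]. Reflections allow winding loops to be counted exactly, and the error of coarse graining can be bounded. The tilt has two components, so the system can partly go around its barriers. The main result is Eq. (12). The autocorrelation function is given by Eqs. (18) and (19).

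***Dimer model.*** Take a periodic honeycomb lattice of $L\times L$ cells, with $L$ divisible by 3. The white site in cell $(r_1,r_2)$ is joined to the black sites in cells $(r_1+1,r_2)$, $(r_1,r_2+1)$ and $(r_1,r_2)$ by bonds of types 1, 2 and 3. A covering is then a permutation of the cells, made of fixed points and disjoint closed up-right paths.

The number of dimers of type $\alpha$ is $N_\alpha=Lk_\alpha$, with integers $k_\alpha$ that sum to $L$. The tilt is the vector $x$ with components $x_\alpha=k_\alpha-L/3$. It ranges over a triangular lattice, and the coverings with a given tilt form a *sector*. The energy is [3–5]

$$E=-\frac{\mu}{L^2}\sum_\alpha(2N_\alpha-L^2)^2=-\frac{\mu L^2}{3}-4\mu|x|^2 .\tag{1}$$

On the line $x=\frac{L\rho}{3}(2,-1,-1)$ this equals $-\mu L^2(1+8\rho^2)/3$, the form used in Ref. [3]. Periodic boundary conditions do not confine the tilt to that line.

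Below, $c$ denotes a positive constant, $\lesssim$ an inequality up to a constant factor, and $\sim$ a ratio tending to one.

We need the number $Z_x$ of coverings in a sector. Uniformly for $p=k/L$ in a small fixed neighborhood of $(\frac13,\frac13,\frac13)$,

$$Z_x=[A(p)+o(1)]\,e^{L^2s(p)},\qquad ds=-\sum_\alpha\ln(\sin\pi p_\alpha)\,dp_\alpha ,\tag{2}$$

with $A$ continuous and positive. Both the entropy [10] and the amplitude [11] are known. We give a derivation because the uniformity matters here.

Give the bonds weights $\xi,\eta,1$, and put $X=\xi^L$, $Y=\eta^L$. The determinant of the white-to-black adjacency matrix is $\prod_{z^L=X}[(1+z)^L-(-1)^LY]$. Disjoint closed paths share one primitive winding class. Every covering in a sector therefore has $\gcd(k_1,k_2)$ paths and enters with the same sign. Hence $Z_x$ is the modulus of the coefficient of $X^{k_1}$ in the elementary symmetric polynomial of degree $N=L-k_2$ in the numbers $(1+z)^L$.

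Choose $\xi=\sin\pi p_1/\sin\pi p_3$ and $\eta=\sin\pi p_2/\sin\pi p_3$. Let $\omega(\theta)=\ln(1+\xi e^{i\theta})$ and $\theta_0=\pi N/L$. Then $\omega(\pm\theta_0)=\ln\eta\pm i\pi p_1$ and $\omega'(\theta_0)=i\zeta$, where $\zeta=(\xi/\eta)e^{i\pi p_3}$. Write $\kappa=\operatorname{Im}\zeta$.

We extract the coefficient on the circle $X=(-1)^{N-1}\xi^Le^{2\pi i\phi}$, $|\phi|\le\frac12$. The roots $z$ have arguments $2\pi(j+\phi)/L$, with $j\in\mathbb Z+(N-1)/2$. By the Euler-Maclaurin formula, the product over the Fermi sea $|j|<N/2$ is

$$\exp\Big[\frac{L^2}{2\pi}\int_{-\theta_0}^{\theta_0}\omega\,d\theta+2\pi ik_1\phi-2\pi\kappa\phi^2+\frac{\pi\kappa}{6}+o(1)\Big].$$

All other terms are particle-hole excitations. The modulus $|1+\xi e^{i\theta}|$ decreases in $|\theta|$, with nonzero slope at $\theta_0$. A particle or hole $n$ levels from the nearest Fermi point thus costs a factor $O(e^{-cn})$, and the limit can be taken term by term.

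Successive levels have ratio $q=e^{2\pi i\zeta}$ at one Fermi point and $\bar q$ at the other. Transferring $l$ particles between the two gives $|q|^{l^2+2l\phi}$. The remaining excitations give $\prod_{n\ge1}|1-q^n|^{-2}$. Summing over $l$ and integrating over $\phi$, we find

$$A=\frac{e^{\pi\kappa/6}}{\sqrt{2\kappa}}\prod_{n\ge1}|1-q^n|^{-2},\qquad s=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}\omega\,d\theta-p_1\ln\xi .$$

The last expression is stationary in $\xi$, so $ds=-\ln\xi\,dp_1-\ln\eta\,dp_2$. This proves Eq. (2).

Now put

$$a=8\mu_*=\pi/\sqrt3,\qquad b=8\mu,\qquad \delta=a-b=8\epsilon .$$

Expanding Eq. (2) gives $L^2s=\text{const}-a|x|^2/2+O(|x|^3/L)$. As in Ref. [3], we confine the system to the metastable well, whose size is of order $\epsilon L$. Specifically, we require $m(x)\equiv\max_\alpha|x_\alpha|\le R$. All asymptotic statements below refer to the limit

$$\epsilon\to0^+,\qquad L\epsilon^3\to\infty,\qquad 1/\epsilon\ll R\ll\epsilon L ,\tag{3}$$

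which allows $L\to\infty$ to be taken first. The equilibrium probability of a sector is

$$P(x)=P_0\exp\big[-\delta|x|^2/2+O(|x|^3/L)+o(1)\big],\qquad P_0=\frac{\sqrt3\,\delta}{2\pi}.\tag{4}$$

The cubic term is $o(1)$ for $|x|=O(1/\delta)$, and it is $o(\delta|x|^2)$ throughout the well. Thus $\langle|x|^2\rangle\sim2/\delta$, while $\langle x\rangle=0$ by symmetry.

***Loop dynamics.*** The lattice has $3L$ mirror axes that run along bonds, and each contains $2L$ sites. At rate $1/(2L)$ for each axis and each site on it, we overlay the covering with its mirror image. We then propose to shift the dimers along the overlay loop through that site. Nothing happens if the dimer at the site lies along the axis. A proposal is accepted with probability $\min(1,e^{-\Delta E})$, provided the tilt stays in the well. This is the pocket algorithm [9] with its seed on the axis.

To allow for the fast local motion envisaged in Ref. [3], we also flip each flippable hexagon at an extra rate $\nu\ge0$. Reflections alone already flip it at rate at least $1/L$, through an axis joining opposite corners.

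Consider the mirror that fixes the cells with $r_1-r_2=\text{const}$ modulo $L$. It exchanges bond types 1 and 2. An overlay loop that meets the axis shares a site with its image, so it is its own image. The mirror acts on it as a reflection of an even cycle, and so the loop contains exactly two axis sites. Each such loop is therefore proposed at rate $1/L$. Updating it leaves the overlay unchanged, which gives detailed balance.

Assign to an axis site the charge $\frac12$, $-\frac12$ or $0$ according as its dimer has type 1, 2 or 3. The total charge is the net number of times the up-right paths cross the axis, namely

$$d=(N_1-N_2)/L=x_1-x_2 .$$

A loop carries charge $0$ or $\pm1$. Updating it reverses its charge and preserves $N_3$. A positive loop therefore sends $x$ to $x-\mathbf e$, where $\mathbf e=(1,-1,0)$. A negative loop sends $x$ to $x+\mathbf e$. In *every* covering, positive loops outnumber negative ones by exactly $d$.

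Let $n(x)$ be the number of positive loops summed over the sector $x$. The update pairs the negative loops of sector $x$ bijectively with the positive loops of sector $x+\mathbf e$. Hence $n(x)-n(x+\mathbf e)=dZ_x$. Summing this recursion, and adding the $L$ parallel axes, gives the exact sector-averaged rates for $d\ge1$:

$$W_{x\to x-\mathbf e}=\Gamma\,e^{-b(d-1)},\qquad W_{x-\mathbf e\to x}=\Gamma\,\frac{Z_x}{Z_{x-\mathbf e}},\qquad \Gamma=\sum_{j\ge0}(d+2j)\frac{Z_{x+j\mathbf e}}{Z_x}.\tag{5}$$

The other two mirror families follow by permuting the types. The first rate involves the energy change and the second the entropy change, as argued in Ref. [3].

The prefactor, however, is not constant. For $j\le cL$, the symmetry and strict concavity of $s$ give $Z_{x+j\mathbf e}/Z_x\lesssim e^{-cj(d+j)}$. Larger $j$ are negligible because $Z_{x+j\mathbf e}$ is nonincreasing in $j$. Indeed, an overlay with $l$ charged loops contributes in proportion to $\binom{l}{(l+d)/2}$, which is nonincreasing along $d,d+2,\dots$ for $d\ge0$. Thus $d\le\Gamma\le d+O(e^{-cd})$.

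Label each edge of the tilt lattice by this $d\ge1$. The equilibrium flux across the edge, which we call its conductance, is

$$G(x,x-\mathbf e)=P(x)\,[d+O(e^{-cd})]\,e^{-b(d-1)} .\tag{6}$$

***Coarse-grained dynamics.*** The tilt need not be a Markov process, so Eq. (5) does not by itself determine its relaxation. We first show that the spectral gap $\gamma$ of the moves within any sector of the well satisfies

$$\gamma\gtrsim(\nu+1/L)\,L^{-9}.\tag{7}$$

The argument adapts the couplings of Refs. [12] to the torus. Much better powers are known in planar domains [13], but any power suffices here.

Call the fixed points of the permutation *beads*. Each diagonal $i=r_1+r_2$ carries $k_3$ of them, at positions $z=(r_1-r_2)/2$. Coverings correspond to patterns in which beads on adjacent diagonals interlace. A hexagon flip moves one bead by one step.

Lift the pattern to the plane, and label the beads by $j\in\mathbb Z+i/2$ so that $z(i,j)<z(i\pm1,j+\frac12)$. Interlacing then says that the integer $h=z-j$ is nondecreasing in both $n_1=j+i/2$ and $n_2=j-i/2$. Differences of $h$ count the paths between beads. It follows that $h-(k_2n_1+k_1n_2)/k_3$ has periods $(L-k_2,-k_2)$ and $(-k_1,L-k_1)$, and that it varies by $O(L)$. Relabeling $j$ shifts its mean in steps of $L/k_3$. Any two coverings in the sector thus have representatives with $0\le h'-h\lesssim L$.

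Consider an auxiliary dynamics that resamples each bead, at rate one, uniformly among its allowed positions. The allowed values of $h$ form an interval of at most $L$ integers. It runs from the maximum over the two lower neighbors to the minimum over the two upper neighbors. Update the same site in both copies, making the new values equal with maximal probability and otherwise drawing them independently from the residual laws. This preserves $h\le h'$.

Let $D=\sum(h'-h)$ over a period cell, so that $D=O(L^3)$ initially. The lower neighbors of one site are the upper neighbors of another, and the maximum plus the minimum of two numbers is their sum. The drift of $D$ therefore vanishes. Its jumps are at most $2L$.

If $D>0$, start at a site where $h<h'$ and step up or right for as long as $h$ stays constant. The strict inequality persists. The walk must stop, since a nonzero period with nonnegative coordinates strictly increases $h$. At its last site the interval for $h$ has at least two points. An update there changes $D$ with probability at least $1/L$ if the two intervals overlap, and at least $1/2$ otherwise.

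Thus $D$ is a martingale and $D^2-t/L$ is a submartingale until the copies meet. Stop when $D$ vanishes or exceeds four times its initial bound. Optional stopping shows that the copies meet within a time $O(L^7)$ with probability at least $1/2$. The auxiliary gap is therefore $\gtrsim L^{-7}$. Replacing a resampling by single steps costs at most a factor $L^2$ in the Dirichlet form, by the Cauchy-Schwarz inequality. This proves Eq. (7).

Return to the full dynamics, with evolution operator $T_t=e^{t\mathcal L}$. For a vector observable $g$, write $\|g\|^2=\langle|g|^2\rangle$ and $\mathcal E(g)=-\langle g\cdot\mathcal Lg\rangle$. Let $\bar g(x)$ be the average of $g$ over a sector. Split $\mathcal E=\mathcal E_0+\mathcal E_1$ into moves within and between sectors. The latter have total rate at most $3L$, so

$$\mathcal E_1(g-\bar g)\le6L\|g-\bar g\|^2\le(6L/\gamma)\,\mathcal E_0(g).$$

The triangle and Cauchy-Schwarz inequalities then give

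$$\mathcal E(\bar g)\le K\,\mathcal E(g),\qquad K=1+\frac{6L}{\gamma}=1+O\Big(\frac{L^{10}}{\nu+1/L}\Big).\tag{8}$$

This is a simple case of Markov chain decomposition [14]. Note that $K\to1$ if $\nu\gg L^{10}$, and that $\ln K=O(\ln L)$ for every $\nu\ge0$.

The equilibrium autocorrelation function and the relaxation time are

$$C(t)=\frac{\langle x(t)\cdot x(0)\rangle}{\langle|x|^2\rangle},\qquad \tau=\int_0^\infty C(t)\,dt .\tag{9}$$

For any observable $f$ of mean zero,

$$\mathcal R(f)\equiv\int_0^\infty\langle f\cdot T_tf\rangle\,dt=\sup_g\,[2\langle f\cdot g\rangle-\mathcal E(g)].\tag{10}$$

Let $\bar{\mathcal R}$ be this supremum for $f=x$, restricted to functions $g$ of the tilt. Since $\langle x\cdot g\rangle=\langle x\cdot\bar g\rangle$, Eq. (8) implies

$$\bar{\mathcal R}\le\langle|x|^2\rangle\,\tau\le K\bar{\mathcal R}.\tag{11}$$

By Thomson's principle [15], $\bar{\mathcal R}$ is also the minimum dissipation $\sum|J|^2/G$ over vector currents $J$ on the network (6) with source $P(x)x$ at each site.

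***Relaxation time.*** We now show that for $\nu\gg L^{10}$,

$$\boxed{\;\tau\sim\tau_0\exp\frac{\pi^2}{48(\mu_*-\mu)}\;}\tag{12}$$

with

$$\tau_0=\frac{9\sqrt{2\pi}\;e^{-2\pi/\sqrt3}}{8\,(1-e^{-\sqrt3\pi/2})^2}\int_{-\infty}^{\infty}\frac{e^{-3u^2/2}}{\Phi(u)}\,du ,$$

where $\Phi$ is the standard normal distribution function. For arbitrary $\nu$, the ratio of the two sides of Eq. (12) lies between $1-o(1)$ and $K[1+o(1)]$. In particular, even for $\nu=0$ we have $\ln\tau\sim\pi^2/(48\epsilon)$ whenever $\epsilon\ln L\to0$.

Divide the tilt lattice into six wedges. One of them is

$$x=m\mathbf w+\tfrac v2(0,1,-1),\qquad \mathbf w=(1,-\tfrac12,-\tfrac12),\qquad v=-m,-m+2,\dots,m .$$

The others follow by permutations and a change of sign, and they obey the same estimates. Here $m=m(x)$, and

$$F\equiv\delta|x|^2/2=\delta(3m^2+v^2)/4 .$$

There are two kinds of edges:

- A *row* edge joins $(m,v)$ to $(m,v-2)$. It has $d=\max(|v|,|v-2|)\le m$.
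- A *radial* edge joins $(m,v)$ to $(m-1,v\pm1)$. It has $d=(3m\mp v)/2\ge m+1$.

Sites and edges shared by two wedges are given half weight in each. Let $P_m$ be the probability of row $m$, and put $Q_m=\sum_{j\ge m}jP_j$. Let $G_m$ be the total conductance between rows $m$ and $m-1$.

Define $m_*=b/\delta$ and $u=\sqrt{\delta/2}\,(m-m_*)$, and call $|u|\le\delta^{-1/6}$ the *window*. There $P_m\sim P_0\sqrt{\pi/\delta}\,e^{-3\delta m^2/4}$ and $P_0m\to\frac12$. The sum for $Q_m$ is asymptotically geometric. The sum for $G_m$ consists of two equal Gaussian sums, centered at $v=\pm m_*$ and cut off at the ends of the row. Uniformly in the window,

$$Q_m\sim\sqrt{\frac\pi\delta}\,\frac{e^{-3\delta m^2/4}}{2(1-e^{-3a/2})},\qquad G_m\sim\sqrt{\frac\pi\delta}\;e^{a}\,\Phi(u)\,e^{-3\delta m^2/4-3bm/2+b^2/4\delta}.\tag{13}$$

Thus $Q_m^2/G_m$ is proportional to $e^{b^2/2\delta-3u^2/2}/\Phi(u)$. Since $b^2/2\delta=\pi^2/(48\epsilon)-a+o(1)$,

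$$\Sigma\equiv\sum_{\rm window}\frac{Q_m^2}{G_m}\sim\frac{2\tau_0}{9\delta}\,e^{\pi^2/48\epsilon}.\tag{14}$$

By Eq. (11), it remains to prove that $\bar{\mathcal R}\sim6|\mathbf w|^2\Sigma=9\Sigma$.

Both bounds use $H_m=P_0\,m\,e^{-\delta m^2-bm}$, the order of the conductance at the end of a row. For $m\le3m_*$, Eq. (6) gives $G_m\gtrsim H_m$. A row edge has $G\gtrsim H_m(d/m)e^{b(m-d)}\gtrsim H_me^{b(m-d)/2}$. Moreover,

$$Q_m^2/H_m\le\delta^{-O(1)}\,e^{b^2/2\delta-u^2},\tag{15}$$

where the prefactor is $O(1/\delta)$ in the window. For $m>3m_*$ these estimates acquire factors $e^{o(\delta m^2)}$. They are harmless, because the exponent in Eq. (15) is then below $-\delta m^2/6$.

For the upper bound, send the current $Q_m\mathbf w$ from row $m$ to row $m-1$, dividing it among the radial edges in proportion to their conductances. The six currents cancel at the origin by symmetry. Each row is balanced as a whole, and its row edges carry the unique current that balances each site. Superposing the wedges does not increase the dissipation on shared edges, by convexity.

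Let $\lambda_mQ_m$ be the largest imbalance at a site before the row currents are added. Always $\lambda_m\lesssim1$. In the window $\lambda_m\lesssim\delta^{1/3}$, because the sums for $G_m$, $G_{m+1}$ and $P_m$ each contain at least $c\,\delta^{-1/3}$ terms comparable to their largest.

A row edge with label $d$ carries a current of at most $(m-d+1)\lambda_mQ_m$. The whole row therefore dissipates $O(\lambda_m^2Q_m^2/H_m)$. By Eq. (15), this sums to $O(\delta^{1/6}\Sigma)$ over the window. All edges outside the window contribute $o(\Sigma)$, again by Eq. (15). The radial edges in the window give $9\Sigma$, so $\bar{\mathcal R}\le[9+o(1)]\Sigma$.

For the lower bound, fix $U>0$. Let $V_m$ be the sum of $Q_j/G_j$ over the rows $j\le m$ that have $|u|\le U$. In Eq. (10) take $g=V_m\mathbf w$ in the interior of each wedge, and $g=0$ on the boundary rays. Wherever $V_m\neq0$, the end sites carry a vanishing fraction of $P_m$. Summation by parts shows that the source term and the interior edges contribute at least

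$$[9-o(1)]\sum_{|u|\le U}Q_m^2/G_m .$$

The edges that touch the rays cost $O(\sum_mH_mV_{m+1}^2)$. For $|u|\le U$, Eq. (13) gives $H_m\lesssim\sqrt\delta\,G_m$. It also shows that $Q_m/G_m$ grows geometrically, so that $V_{m+1}\lesssim Q_m/G_m$. At larger $m$, $V_m$ is constant and $H_m$ decays geometrically. The cost is thus $O(\sqrt\delta\,\Sigma)$ at fixed $U$. Letting $U\to\infty$ completes the proof of Eq. (12).

The trap approximation replaces $\tau$ by the average of the inverse exit rate from a sector, weighted by $P(x)|x|^2$. The exit rate is of order $(1+d_0)e^{-bd_0}$, where $d_0=\min_{\alpha\ne\beta}|x_\alpha-x_\beta|$. Since $F\ge\delta d_0^2$, with equality on the boundary rays, the resulting exponent is

$$\max_{d_0}\,(bd_0-\delta d_0^2)\sim\frac{\pi^2}{96\epsilon}.$$

This is half the true value. Near the middle of a wedge the system leaves its sector quickly, but it only moves along its row and retains most of its tilt.

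Reference [3] allows only two of the three shortest winding classes. For that choice of moves we obtain

$$\ln\tau=\frac{\pi^2}{32(\mu_*-\mu)}+O\big(\ln(K/\epsilon)\big).\tag{16}$$

To prove this, remove the mirrors that exchange types 2 and 3; Eq. (11) still holds. Every remaining edge at the site $x=m\mathbf w$ has $d\ge3m/2$. Take the even $m$ nearest to $m_*$, and optimize over trial functions supported on that site. This gives $\bar{\mathcal R}\ge\delta^{O(1)}e^{3b^2/4\delta}$.

Conversely, put $d'=x_1-x_2$ and $d''=x_1-x_3$, so that $|x|^2=\frac23(d'^2-d'd''+d''^2)$. Reduce the smaller of $|d'|,|d''|$ among those that are at least 2. This step lowers $|x|$, and its label is at most $\sqrt{3/2}\,|x|+1$. The procedure stops at the origin or at $\pm(0,1,-1)$, which is two steps from it. Send each source $P(x)x$ along its own path. The triangle inequality gives

$$\bar{\mathcal R}\le\delta^{-O(1)}\max_x e^{-\delta|x|^2/2+b\sqrt{3/2}\,|x|}\le\delta^{-O(1)}e^{3b^2/4\delta}.$$

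Since $3b^2/4\delta=\pi^2/(32\epsilon)+O(1)$, Eq. (16) follows. The Vogel-Fulcher constant thus depends on the allowed windings as well as on the thermodynamics.

***Autocorrelation function.*** We return to the full set of mirrors. The main decay of $C(t)$ occurs long before $\tau$, at fixed

$$y=\frac{\sqrt\epsilon\,\ln t}{4\mu_*}>0 .\tag{17}$$

If $\sqrt\epsilon\,\ln K\to0$, then $C(t)\to\Psi(y)$, where

$$\Psi(y)=\frac3{2\pi}\iint_{\sqrt3|Y|\le X}\Big[X^2\,\mathbf 1_{X>\sqrt3y}+Y^2\,\mathbf 1_{|Y|>y}\Big]e^{-(X^2+Y^2)/2}\,dX\,dY .\tag{18}$$

To prove this, put $r=y\sqrt{2/\delta}$ and partition the tilt lattice into cells. These are the hexagon $m\le r$, the segment $|v|\le r$ of each row with $m>r$, and all remaining single sites. Every edge between different cells has $d>r$. Each cell is connected by edges with $d\le r+1$; in the hexagon one steps inward near the ends of the rows. For $m\le1/\delta$, $P$ varies by a bounded factor within a cell.

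Write $x=f+f'+f''$. Here $f''=x\mathbf 1_{m>1/\delta}$ has norm $o(\|x\|)$, and $f$ is the cell average of $x-f''$. Averaging removes the whole tilt in the hexagon, and it removes the $v$ component in a segment. By Eq. (4), $\|f\|^2/\|x\|^2\to\Psi(y)$.

Since $f$ is constant on cells, $\mathcal E(f)\le\delta^{-O(1)}e^{-br}$. Since $f'$ has zero mean on each cell, routing its sources within the cells and using Eq. (8) gives $\mathcal R(f')\le K\delta^{-O(1)}e^{br}$. The spectral theorem gives

$$\|f-T_tf\|^2\le t\,\mathcal E(f),\qquad \|T_tf'\|^2\le\mathcal R(f')/t .$$

Now $C(2t)=\|T_tx\|^2/\|x\|^2$. Take $\ln t_\pm=br\pm(\ln K+\delta^{-1/4})$. The first inequality, together with $\|T_tx\|\,\|f\|\ge\langle x\cdot T_tf\rangle$, yields $C(2t_-)\ge\Psi(y)-o(1)$. The second yields $C(2t_+)\le\Psi(y)+o(1)$. Since $\ln t_\pm\sim br$, $C$ is monotone and $\Psi$ is continuous, Eq. (18) follows.

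The function $\Psi$ decreases strictly from 1 to 0. The time for $C$ to reach a fixed level $C_0$ therefore satisfies $\ln t\sim4\mu_*\Psi^{-1}(C_0)/\sqrt\epsilon$. Both kinds of time scale found in the scalar model [7] thus occur in the microscopic dynamics. The longer one comes from the tail of $C$, which we now determine.

Suppose that $\epsilon^{-1/2}\ll\ln t\ll\min(R,\sqrt L)$ and $\ln K\ll\ln t$. Then

$$\ln C(t)\sim-\frac{\mu^2}{\epsilon}\,I\Big(\frac{\epsilon\ln t}{8\mu^2}\Big),\qquad I(\theta)=\begin{cases}24\,(\sqrt{1+\theta}-1)^2,&\theta\le5/4,\\[2pt] (4\theta+1)^2/6,&\theta\ge5/4 .\end{cases}\tag{19}$$

The barrier to leaving row $m$ inward, measured from the middle of the row, is

$$B(m)=\min_{0\le v\le m}\Big[\frac{\delta v^2}{4}+\frac{b(3m-v)}2\Big]=\begin{cases}bm+\delta m^2/4,&m\le m_*,\\[2pt] 3bm/2-b^2/4\delta,&m\ge m_* .\end{cases}\tag{20}$$

It is convex, and the minimum is attained at $v_m=\min(m,m_*)$. Define $m_t$ by $B(m_t)=\ln t$. Equation (19) is the statement that $\ln C(t)\sim-3\delta m_t^2/4$. In proving it we take $r=(1\pm\sigma)m_t$, with $\sigma>0$ small and fixed. On rows $m\le2r$, Eqs. (4) and (6) read $P=P_0e^{-F+o(r)}$ and $G=P_0e^{-F-bd+o(r)}$.

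For the upper bound let $r=(1-\sigma)m_t$. Join each site $x$ with $m\le r$ to the origin by moving along its row to $|v|=v_m+O(1)$, stepping inward, and repeating. Every edge used has $F+bd\le F(x)+B(r)+o(r)$. For radial edges this is Eq. (20). For row edges with $|v|\le v_m$ it follows from $v_m\le(3m-v_m)/2$. On an initial stretch with $|v|>v_m$, $F$ decreases and $bd\le bm\le B(m)$.

The number and lengths of these paths are polynomial in $r$. The Cauchy-Schwarz inequality and Eq. (8) therefore give, for any $g$ of mean zero with $|g|\le\sqrt2\,r$,

$$\|g\|^2\le\|g-\bar g(0)\|^2\le t_r\,\mathcal E(g)+8r^2P(m>r),\qquad \ln t_r=B(r)+o(r).$$

This is a weak Poincaré inequality in the sense of Ref. [16]. Apply it to $g=T_t(x\mathbf 1_{m\le r})$, and integrate $\partial_t\|g\|^2=-2\mathcal E(g)$. Restoring the part of $x$ with $m>r$, we obtain

$$C(t)\lesssim e^{-t/t_r}+\delta\sum_{m(x)>r}P(x)|x|^2 .$$

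The first term is negligible, since $t/t_r\ge t^{\sigma/2}$. The second is $\exp[-(3/4+o(1))\,\delta r^2]$.

For the lower bound let $r=(1+\sigma)m_t$, and let $\mathcal A$ be the part of the first wedge with $m\ge r$. By Eq. (4), $\ln P(\mathcal A)\sim-3\delta r^2/4$. The system can leave $\mathcal A$ through its innermost row or across the boundary rays. At the end of row $m$ the exit edges have, up to the errors already noted,

$$F+bd\ge\delta m^2+bm\ge3\delta r^2/4+B(r)+b(m-r).$$

The total flux out of $\mathcal A$ is therefore at most $P(\mathcal A)\,e^{-B(r)+o(r)}$. By stationarity, a system started from equilibrium within $\mathcal A$ leaves it before time $t$ with probability $o(1)$.

On $\mathcal A$ we have $x_1\ge r$, and sites with $m>2r$ have negligible weight. Hence $\langle x_1T_t\mathbf 1_{\mathcal A}\rangle\ge[1-o(1)]\,rP(\mathcal A)$. Since $T_t$ is positive semidefinite,

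$$\langle x_1T_tx_1\rangle\ge\frac{\langle x_1T_t\mathbf 1_{\mathcal A}\rangle^2}{\langle\mathbf 1_{\mathcal A}T_t\mathbf 1_{\mathcal A}\rangle}\ge[1-o(1)]\,r^2P(\mathcal A).$$

Thus $C(t)\gtrsim\delta r^2P(\mathcal A)$. Letting $\sigma\to0$ in the two bounds proves Eq. (19).

For $\ln t\ll1/\epsilon$, Eq. (19) reduces to $\ln C\sim-\frac{3}{32}\,\epsilon\ln^2t/\mu_*^2$, the log-normal form proposed in Ref. [3]. For $\ln t\gg1/\epsilon$ the coefficient is $1/24$ instead. The integral defining $\tau$ is dominated by the crossover point $\theta=5/4$, where the optimal escape route detaches from the end of the row. Extrapolating the first log-normal to all times would give the Vogel-Fulcher constant $\pi^2/72$ instead of $\pi^2/48$.

In conclusion, the Vogel-Fulcher law holds for the microscopic loop dynamics of dimers, and both its exponent and its prefactor can be computed. As in the original proposal, the law concerns a metastable branch of a model with a long-range energy. The prefactor requires fast local moves, while the exponent holds for any local rate, up to an $O(\ln L)$ correction to $\ln\tau$. The entropy barriers follow from a counting identity for reflected coverings, and their effect on relaxation is set by escape routes in the two-dimensional space of tilts.

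---

[1] S. Torquato and F. H. Stillinger, J. Phys. Chem. B **105**, 11849 (2001).

[2] C. Toninelli, G. Biroli and D. S. Fisher, Phys. Rev. Lett. **96**, 035702 (2006).

[3] D. Das, J. Kondev and B. Chakraborty, cond-mat/0207188.

[4] H. Yin and B. Chakraborty, Phys. Rev. Lett. **86**, 2058 (2001).

[5] D. Das, J. Kondev and B. Chakraborty, cond-mat/0112281; Europhys. Lett. **61**, 506 (2003).

[6] C. Monthus and J.-P. Bouchaud, J. Phys. A **29**, 3847 (1996).

[7] S. N. Majumdar, D. Das, J. Kondev and B. Chakraborty, Phys. Rev. E **70**, 060501(R) (2004).

[8] D. Das, G. Farrell, J. Kondev and B. Chakraborty, cond-mat/0506578.

[9] W. Krauth and R. Moessner, Phys. Rev. B **67**, 064503 (2003).

[10] P. W. Kasteleyn, J. Math. Phys. **4**, 287 (1963); H. Cohn, R. Kenyon and J. Propp, J. Amer. Math. Soc. **14**, 297 (2001).

[11] C. Boutillier and B. de Tilière, Ann. Probab. **37**, 1747 (2009); R. W. Kenyon, N. Sun and D. B. Wilson, arXiv:1310.2603.

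[12] M. Luby, D. Randall and A. Sinclair, SIAM J. Comput. **31**, 167 (2001); D. B. Wilson, Ann. Appl. Probab. **14**, 274 (2004).

[13] P. Caputo, F. Martinelli and F. L. Toninelli, Commun. Math. Phys. **311**, 157 (2012); A. Aggarwal and F. Toninelli, arXiv:2605.26664.

[14] N. Madras and D. Randall, Ann. Appl. Probab. **12**, 581 (2002); M. Jerrum, J.-B. Son, P. Tetali and E. Vigoda, Ann. Appl. Probab. **14**, 1741 (2004).

[15] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).

[16] M. Röckner and F.-Y. Wang, J. Funct. Anal. **185**, 564 (2001).
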